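\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{{\rm Ric}}
\newcommand{\hess}{{\rm Hess}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newenvironment{rmk}{\begin{rem} \em}{\end{rem}}

\begin{document}

\title{A Short Construction of the Dancer--Wang Steady Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the complete steady gradient Ricci solitons of Bryant, Ivey and
Dancer--Wang using only a power series and a conservation law.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

This article concerns a class of steady Ricci solitons governed by ordinary
differential equations. By a steady gradient Ricci soliton we mean a complete
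Riemannian manifold $(M,g)$ with a smooth function $u$, the potential, whose
gradient is a complete vector field and which satisfies
\begin{equation} \label{RS}
\ric(g) + \hess(u) = 0 .
\end{equation}

Bryant \cite{Bry} found rotationally symmetric examples, and Ivey \cite{Iv}
found doubly warped ones. Dancer and Wang \cite{DW} then allowed any number of
positive Einstein factors, obtaining an $(r-1)$-parameter family on
$\R^{d_1+1} \times M_2 \times \cdots \times M_r$ for $d_1>1$. Their solutions
lie in the unstable manifold of a critical point of a rescaled system. Most of
their proof is devoted to smoothness at the zero section, where they control
the derivatives up to third order and then apply elliptic regularity.

The later treatments \cite{BDW}, \cite{W1}, \cite{NW} replace this analysis by
Buzano's general theorem on the singular initial value problem for cohomogeneity
one solitons \cite{Buz}, which builds on the series method of Eschenburg and
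Wang \cite{EW}. The shortest proof known to us is the one indicated by Nienhaus
and Wink in \S 1 of \cite{NW}. It takes a smooth local solution from \cite{Buz},
shows that the shape operator of the hypersurfaces stays positive, and applies
Wink's completeness criterion \cite[Proposition 1.6]{W2}. That criterion rests
in turn on the monotonicity and concavity of the potential and on a Riccati
estimate for the mean curvature.

Here we prove the theorem of Dancer and Wang (see Theorem \ref{mainthm}) without
any of these results. We keep the arclength $t$ as independent variable and use
the {\em inverse squares} of the warping functions as unknowns. The equations
are then quadratic and can be solved by a series in $t^2$, with all the free
parameters in the first coefficient. A one-line induction gives convergence, and
smoothness follows because only even powers occur. Completeness is read off from
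the conservation law, with no information about the sign of the shape operator
or the potential. We assume only the curvature formulae for warped products and
the elementary theory of regular ODEs. The case $d_1=1$, due to \cite{BDW}, needs
no separate treatment.

The techniques have precedents. The closest is the work of Buttsworth \cite{But}
on ${\rm SU}(2)$-invariant solitons in dimension four. He writes the equations as
a quadratic system in arclength, subtracts the poles, applies an existence
theorem for singular ODEs, and then establishes parity by induction. He also
observes that solutions continue as long as the generalised mean curvature is
positive. Series solutions of the warped product soliton equations were studied,
with a view to integrability, by Betancourt de la Parra \cite{Be}. Our Lemma
\ref{series} is a simple case of the classical majorant method of Briot--Bouquet
and Poincar\'e, and the estimate in Proposition \ref{global} is the arclength
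form of the fact that the trajectories of \cite{DW} remain in the unit ball.
What we contribute is the reduction of the whole construction to these two
elementary steps.

\section{\bf Warped products and the conservation law}

Let $(M_i,h_i)$, $2 \le i \le r$, be compact connected Einstein manifolds of
dimensions $d_i$, with Einstein constants $\lambda_i>0$. Let $(M_1,h_1)$ be the
unit sphere of dimension $d_1 \ge 1$, so that $\lambda_1=d_1-1$. We work on
\[
M = \R^{d_1+1} \times M_2 \times \cdots \times M_r
\]
and write $t=|q|$ for the radial coordinate of $q \in \R^{d_1+1}$. Away from the
zero section $\{t=0\}$ we take
\[
g = dt^2 + \sum_{i=1}^r g_i(t)^2 \, h_i, \qquad u=u(t),
\]
and we put
\[
L_i = \frac{\dot g_i}{g_i}, \qquad S_i = \frac{1}{g_i^2}, \qquad
\xi = \sum_{i=1}^r d_i L_i - \dot u .
\]

The tensors $\ric(g)$ and $\hess(u)$ are scalar on each summand of
$\R\,\partial_t \oplus TM_1 \oplus \cdots \oplus TM_r$ and have no mixed terms.
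Their eigenvalues are $-\sum_j d_j(\dot L_j + L_j^2)$ and $\ddot u$ on
$\partial_t$, and $\lambda_i S_i - \dot L_i - L_i\sum_j d_j L_j$ and
$\dot u L_i$ on $TM_i$. So (\ref{RS}), together with the identity
$\dot S_i=-2L_iS_i$, is the system
\begin{equation} \label{system}
\dot L_i = \lambda_i S_i - \xi L_i, \qquad
\dot S_i = -2 L_i S_i, \qquad
\dot \xi = -\sum_{j=1}^r d_j L_j^2 .
\end{equation}
Conversely, any solution of (\ref{system}) with all $S_i>0$ gives a solution of
(\ref{RS}) on setting $g_i=S_i^{-1/2}$ and $\dot u=\sum_i d_iL_i-\xi$.

By (\ref{system}), both $\sum_i d_i(L_i^2+\lambda_iS_i)$ and $\xi^2$ have
derivative $-2\xi\sum_i d_iL_i^2$. Hence on each solution
\begin{equation} \label{cons}
\sum_{i=1}^r d_i \,(L_i^2 + \lambda_i S_i) - \xi^2 = C
\end{equation}
for a constant $C$. This is Hamilton's conservation law \cite{Ha}, in the form
used in \cite{DW}.

\section{\bf Series solutions}

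\begin{lemma} \label{series}
Let $A$ be a real $N \times N$ matrix having none of $4,6,8,\ldots$ as an
eigenvalue, and let $B:\R^N\times\R^N\to\R^N$ be bilinear. If $Av=2v$, then
\[
t \dot z = Az + B(z,z)
\]
has a solution $z=\sum_{k\ge1} z_k t^{2k}$ with $z_1=v$. The series converges
near $t=0$, and its sum depends continuously on $v$.
\end{lemma}

\begin{proof}
On comparing coefficients, the equation becomes
\[
(2k-A)\, z_k = \sum_{j=1}^{k-1} B(z_j,z_{k-j}), \qquad k \ge 1.
\]
For $k=1$ this holds with $z_1=v$, and for $k\ge2$ it defines $z_k$ as a
polynomial in $v$. The matrices $(k-1)(2k-A)^{-1}$ converge as $k\to\infty$, so
there is a constant $K$ with
\[
|(2k-A)^{-1}B(z,z')| \le \frac{K}{k-1}\,|z|\,|z'|
\]
for all $k\ge2$ and all $z,z'$. As the sum above has $k-1$ terms, induction gives
$|z_k|\le K^{k-1}|v|^k$. The series therefore converges locally uniformly in
$(v,t)$ for $K|v|t^2<1$.
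\end{proof}

To apply the lemma we set $x_i=tL_i$, $y_i=t^2S_i$ and $w=t\xi$, which turns
(\ref{system}) into
\begin{equation} \label{scaled}
t\dot x_i = x_i+\lambda_i y_i - w x_i, \qquad
t\dot y_i = 2y_i-2x_iy_i, \qquad
t\dot w = w-\sum_{j=1}^r d_jx_j^2 .
\end{equation}
The right-hand side is quadratic and vanishes at the point $p$ given by
\[
x_1=y_1=1, \qquad w=d_1, \qquad x_i=y_i=0 \quad (i>1).
\]
Thus $z=(x,y,w)-p$ satisfies an equation $t\dot z=Az+B(z,z)$, where $A$ is the
Jacobian at $p$. This matrix is block diagonal, with blocks
\[
\begin{pmatrix} 1-d_1 & d_1-1 & -1 \\ -2 & 0 & 0 \\ -2d_1 & 0 & 1 \end{pmatrix}
\ \text{ on } (x_1,y_1,w), \qquad
\begin{pmatrix} 1-d_1 & \lambda_i \\ 0 & 2 \end{pmatrix}
\ \text{ on } (x_i,y_i), \ i>1 .
\]
The first block has characteristic polynomial $(\mu-2)(\mu+1)(\mu+d_1-1)$, so no
eigenvalue of $A$ exceeds $2$. The two kinds of block have eigenvectors
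$(1,-1,-2d_1)$ and $(\frac{\lambda_i}{d_1+1},1)$ respectively for the
eigenvalue $2$.

\begin{prop} \label{local}
Given $l_2,\ldots,l_r>0$ and $C\in\R$, the system $(\ref{system})$ has a solution
on an interval $(0,\delta)$, with $\xi>0$ and all $S_i>0$, for which the constant
in $(\ref{cons})$ is $C$. The corresponding $g$ and $u$ extend smoothly over the
zero section, where $g$ induces the metric $\sum_{i>1} l_i^2h_i$.
\end{prop}

\begin{proof}
Let $a\in\R$, and apply Lemma \ref{series} to the vector $v$ with components
$a\,(1,-1,-2d_1)$ and $l_i^{-2}(\frac{\lambda_i}{d_1+1},1)$. We obtain a solution
of (\ref{scaled}) which is analytic in $t^2$, and for which
\begin{gather*}
L_1=\frac1t+at+O(t^3), \qquad S_1=\frac1{t^2}-a+O(t^2), \qquad
\xi=\frac{d_1}{t}-2d_1at+O(t^3), \\
L_i=\frac{\lambda_i\, t}{(d_1+1)\,l_i^2}+O(t^3), \qquad
S_i=\frac{1}{l_i^2}+O(t^2) \qquad (i>1).
\end{gather*}
In particular $\xi$ and the $S_i$ are positive for small $t>0$. The constant term
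on the left of (\ref{cons}) is
\begin{equation} \label{Cvalue}
3d_1(d_1+1)\,a+\sum_{i>1}\frac{d_i\lambda_i}{l_i^2},
\end{equation}
and we choose $a$ to make this equal to $C$.

For $i>1$ the function $g_i^2=t^2/y_i$ is analytic in $t^2=|q|^2$, with value
$l_i^2$ at $0$. So it is smooth on $M$ near the zero section. The same is true of
$u$, because $\dot u=(\sum_i d_ix_i-w)/t$ and the numerator is a series in $t^2$
vanishing at $0$. Lastly, $g_1^2=t^2/y_1=t^2+t^4\phi(t^2)$ with $\phi$ analytic,
and so
\[
dt^2+g_1^2h_1=|dq|^2+\phi(|q|^2)\left(|q|^2|dq|^2-\langle q,dq\rangle^2\right),
\]
which is smooth and positive definite near $q=0$.
\end{proof}

By continuity, (\ref{RS}) holds on the zero section as well.

\section{\bf Continuing the solutions}

\begin{prop} \label{global}
If $C<0$, the solution in Proposition \ref{local} exists for all $t>0$ and defines
a steady gradient Ricci soliton on $M$.
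\end{prop}

\begin{proof}
Let $(0,T)$ be the maximal interval of existence for (\ref{system}), and fix
$t_0\in(0,\delta)$. Each $S_i(t)=S_i(t_0)\exp(-2\int_{t_0}^tL_i)$ is positive, so
(\ref{cons}) gives $\xi^2\ge -C>0$. Hence $\xi$ stays positive. It is also
nonincreasing, by (\ref{system}), and therefore
\begin{equation} \label{bound}
\sum_{i=1}^r d_i\,(L_i^2+\lambda_iS_i) \,<\, \xi^2 \,\le\, \xi(t_0)^2
\qquad \text{on } [t_0,T).
\end{equation}
Thus $\xi$ and the $L_i$ are bounded on $[t_0,T)$. If $T$ were finite the $S_i$
would be bounded too, and the solution would extend past $T$. So $T=\infty$.

Now $g$ and $u$ are defined and smooth on all of $M$. The function $t$ is proper
and $1$-Lipschitz for $g$, so $g$ is complete. By (\ref{bound}),
$\dot u=\sum_i d_iL_i-\xi$ is bounded, so the gradient of $u$ is complete.
\end{proof}

We now fix the scale by taking $C=-1$, and check that the remaining parameters
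$l_2,\ldots,l_r$ are effective. From (\ref{system}) and (\ref{cons}) we have
\begin{equation} \label{potential}
\ddot u=\sum_i d_i(\lambda_iS_i+L_i^2)-\xi\,(\xi+\dot u)=-1-\xi\dot u .
\end{equation}
The function $V=e^{-u}\prod_i g_i^{d_i}$ satisfies $\dot V=\xi V$ and $V(0)=0$.
Hence $\frac{d}{dt}(V\dot u)=-V$, and $\dot u<0$ for $t>0$. By the trace of
(\ref{RS}), the scalar curvature is
\[
R=-\Delta u=-\ddot u-(\xi+\dot u)\,\dot u=1-\dot u^2 .
\]
It has maximum $1$, attained precisely on the zero section. In particular $g$ is
not Einstein. Moreover, a homothety between two of our metrics must be an isometry
and must preserve the zero section. The metric $\sum_{i>1}l_i^2h_i$ induced there
has Ricci eigenvalues $\lambda_i/l_i^2$, so the homothety class of $g$ determines
$(l_2,\ldots,l_r)$ up to finitely many choices.

Finally, $g$ and $u$ (normalised by $u(0)=0$) vary continuously with the $l_i$,
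by Lemma \ref{series} and continuous dependence for (\ref{system}). This proves
the following statement, which for $d_1>1$ is the main theorem of \cite{DW}.

\begin{thm} \label{mainthm}
Suppose that $d_1\ge1$ and that $M_2,\ldots,M_r$ are compact Einstein manifolds of
positive scalar curvature. Then $\R^{d_1+1}\times M_2\times\cdots\times M_r$
carries a family of smooth, complete, non-Einstein steady gradient Ricci solitons
parametrised by $(l_2,\ldots,l_r)\in(0,\infty)^{r-1}$. Each homothety class
contains only finitely many members of the family. \qed
\end{thm}

The further geometric properties found in \cite{DW} are not needed above, but the
main ones follow quickly from (\ref{system}).

\begin{prop} \label{geometry}
These solitons have $\ric\ge0$. If $d_1>1$, then $g_i^2/t\to2\lambda_i$ as
$t\to\infty$ for every $i$, so they are asymptotically paraboloid.
\end{prop}

\begin{proof}
For $t>0$ the Ricci eigenvalues are $-\ddot u$ and $-\dot uL_i$, and we know that
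$\dot u<0$. By (\ref{system}) and the derivative of (\ref{potential}),
\[
\frac{d}{dt}(VL_i)=\lambda_iVS_i\ge0, \qquad
\frac{d}{dt}(V\ddot u)=V\dot u\sum_j d_jL_j^2\le0 .
\]
Since $L_i>0$ for small $t$ and $V\ddot u$ vanishes at $0$, we get $L_i>0$ and
$\ddot u\le0$ throughout. Hence $\ric\ge0$.

Next, $\xi$ decreases to a limit $\xi_\infty\ge1$, so each $L_i^2$ is integrable on
$[t_0,\infty)$. As $L_i$ and $\dot L_i$ are bounded there by (\ref{bound}), we have
$L_i\to0$. The function $f=g_i\dot g_i$ satisfies $\dot f=\lambda_i-(\xi-2L_i)f$.
Putting $E=\exp\int_{t_0}^t(\xi-2L_i)$ and applying L'H\^opital's rule to $(Ef)/E$
gives $f\to\lambda_i/\xi_\infty$, and so $g_i^2/t\to2\lambda_i/\xi_\infty$. When
$d_1>1$ all the $\lambda_i$ are positive. Then all $S_i\to0$, and (\ref{cons})
gives $\xi_\infty=1$.
\end{proof}

\begin{rmk}
For $d_1>1$ the solitons are not K\"ahler. Indeed, if $X$ is a unit vector tangent
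to $M_1$, then $\partial_t\wedge X$ is an eigenvector of the curvature operator
with eigenvalue $-\ddot g_1/g_1$. As $t\to0$ this tends to $-3a$, which is positive
because (\ref{Cvalue}) equals $-1$. The image of the curvature operator of a
K\"ahler metric consists of $J$-invariant bivectors. So for small $t$ we would have
$J\partial_t=\pm X$ for every such $X$, which forces $d_1=1$.
\end{rmk}

\begin{thebibliography}{BDW}

\bibitem[Be]{Be} A. Betancourt de la Parra, {\em Painlev\'e analysis of the Bryant
soliton}, arXiv:1310.7254; {\em Painlev\'e analysis of Ricci solitons over warped
products}, arXiv:1802.10227.

\bibitem[Bry]{Bry} R. L. Bryant, {\em Ricci flow solitons in dimension three with
${\rm SO}(3)$-symmetries}, unpublished notes, 2005.

\bibitem[But]{But} T. Buttsworth, {\em $SU(2)$-invariant steady gradient Ricci
solitons on four-manifolds}, arXiv:2111.12807.

\bibitem[Buz]{Buz} M. Buzano, {\em Initial value problem for cohomogeneity one
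gradient Ricci solitons}, J. Geom. Phys. {\bf 61} (2011), 1033--1044.

\bibitem[BDW]{BDW} M. Buzano, A. S. Dancer, M. Gallaugher and M. Wang, {\em A family
of steady Ricci solitons and Ricci-flat metrics}, arXiv:1309.6140.

\bibitem[DW]{DW} A. S. Dancer and M. Y. Wang, {\em Some new examples of non-K\"ahler
Ricci solitons}, Math. Res. Lett. {\bf 16} (2009), 349--363; arXiv:0806.4408.

\bibitem[EW]{EW} J.-H. Eschenburg and M. Y. Wang, {\em The initial value problem for
cohomogeneity one Einstein metrics}, J. Geom. Anal. {\bf 10} (2000), 109--137.

\bibitem[Ha]{Ha} R. S. Hamilton, {\em The formation of singularities in the Ricci
flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem[Iv]{Iv} T. Ivey, {\em New examples of complete Ricci solitons}, Proc. Amer.
Math. Soc. {\bf 122} (1994), 241--245.

\bibitem[NW]{NW} J. Nienhaus and M. Wink, {\em New expanding Ricci solitons starting
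in dimension four}, arXiv:2307.16683.

\bibitem[W1]{W1} M. Wink, {\em Cohomogeneity one Ricci solitons from Hopf
fibrations}, arXiv:1706.09712.

\bibitem[W2]{W2} M. Wink, {\em Complete Ricci solitons via estimates on the soliton
potential}, arXiv:1710.11108.

\end{thebibliography}

\end{document}
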